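# Sharp Bounds on the Echo Time of Area-Quantized Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole with quantized area absorbs only at discrete frequencies, and this is expected to produce gravitational wave echoes. The known relation between the echo time and the area spectrum was obtained for a non-rotating hole covered by a double square barrier. We replace it by inequalities that hold for every repulsive near-horizon potential, for any smooth area spectrum, and for co-rotating filters on a spinning hole. A filter that absorbs at $k_1,\dots,k_K$ has tortoise thickness at least $\pi K^2/(2\sum_j k_j)$, which is optimal for consecutive lines. At any given opacity, the thinnest filter with a prescribed line is a pair of delta-function walls. Consequently, the echo from an opaque filter precedes that from a mirror at the absorption surface by at least $16\pi^2/(\alpha_{\rm eff}\kappa)$, where $\alpha_{\rm eff}$ is the local area quantum and $\kappa$ is the surface gravity. If the absorption surface lies at least a Planck length outside the horizon, one measured echo time bounds the area quantum from below, however the filter is placed.

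## I. Introduction

Gravitational wave (GW) observations probe the neighbourhood of a horizon, and so they can test proposals for its quantum structure. One of the oldest is that of Bekenstein and Mukhanov [1,2], in which the horizon area takes discrete values. The black hole then has absorption lines, which may leave traces in the inspiral and the ringdown [3,4].

Cardoso, Foit and Kleban [5] represented this selective absorption by a double square barrier near the horizon, the *quantum filter*, and showed that it generates echoes. Chakravarti, Ghosh and Sarkar [6] extended the construction to the non-uniform spectrum

$$A=\alpha\, l_p^2\,N\,(1+CN^\nu). \tag{1}$$

They related the barrier separation to $(C,\nu)$. They found that the echo time depends on these parameters when the inner wall is held fixed (model-2), but not when the outer wall is held fixed (model-1).

Later work has studied detectability with a phenomenological reflectivity, in which the delay is a free parameter [7], and the stability of spinning quantized holes [8]. It has also been questioned whether the lines survive a merger [9]. To our knowledge, the link between the echo time and the area spectrum still rests on the double barrier, whose shape has no microscopic justification.

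In this paper we remove the dependence on that shape. Let $\varpi$ be the line spacing. We prove that every repulsive filter which absorbs the first $K$ lines, the first of them with width $\Gamma$, has thickness

$$d\ \ge\ \frac{\pi}{\varpi}\,\max\left\{\frac{K}{K+1},\ 1-\sqrt{\frac{\Gamma}{\varpi}}\right\}.$$

We also find the exact optimum at fixed opacity, treat attractive layers, and locate the surface from which long waves are reflected. These results give an upper bound on the echo time and correct a factor $3/2$ in Ref. [6].

Thickness bounds of Rozanov's type [10] constrain broadband absorption and become empty for narrow lines, where ours are strongest. The bounds of Ref. [11] constrain the transmission through integrals of the potential. Our tools are classical: the Volterra series of scattering theory [12], Littlewood's form of Jensen's formula, and quasimodes.

Zeros of positive-definite band-limited functions were studied by Logan [13]. The counting step in Sec. II C belongs to that tradition, and we claim no novelty for it as a statement about Fourier transforms. For equally spaced lines, the moment problem that appears there is dual to one solved by Kozma and Oravecz [14]. What we add is a set of sharp inequalities for the exact scattering problem, at any barrier strength, and their consequences for echoes.

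## II. Quantum filter for a general area spectrum

For a smooth spectrum $A(N)$, define $\alpha_{\rm eff}=l_p^{-2}\,dA/dN$. For Eq. (1), this is $\alpha[1+C(1+\nu)N^\nu]$. By the first law, a wave of frequency $\omega$ and azimuthal number $m$ is absorbed by a large hole when [4,6]

$$k\equiv\omega-m\Omega_H=n\varpi,\qquad \varpi=\frac{\alpha_{\rm eff}\,\kappa}{8\pi}, \tag{2}$$

where $\Omega_H$ is the angular velocity of the horizon and $n$ is an integer. We use $G=c=1$.

### A. Gravitational perturbation

Let the filter extend in the tortoise coordinate $x$ from an absorption surface $x_A$ to an outer edge $x_\epsilon$. Its thickness is $d=x_\epsilon-x_A$. With $y=x-x_A$, the master equation in this layer is

$$-\psi''+V(y)\,\psi=k^2\psi . \tag{3}$$

We call the filter *repulsive* if $V\ge0$, with $\int V\,dy$ finite and non-zero. Delta-function walls are allowed, and the shape is otherwise arbitrary. The filters of Refs. [5,6] belong to this class, and we assume it everywhere except in Sec. II E.

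For a Schwarzschild hole, $V$ may include the Regge–Wheeler potential of the layer. For a Kerr hole, we assume that the filter co-rotates with the horizon and enters as a frequency-independent potential. We also drop the background terms, which vanish at the horizon.

To define the reflectivity, set $V=0$ outside $[0,d]$ and take

$$\psi=e^{-iky}\quad(y<0),\qquad \psi=A_{\rm in}e^{-iky}+A_{\rm out}e^{iky}\quad(y>d).$$

Then $T=1/A_{\rm in}$ and $R=A_{\rm out}/A_{\rm in}$. For real $k$, flux conservation gives $|A_{\rm in}|^2=1+|A_{\rm out}|^2$. A perfect absorption line is a real zero of $R$.

### B. Modelling a general filter

The solution obeys

$$\psi(y)=e^{-iky}+\int_0^y\frac{\sin k(y-y')}{k}\,V(y')\,\psi(y')\,dy'.$$

To write its iteration compactly, define

$$\langle f\rangle_k=\sum_{p\ge1}\ \int_{y_1<\dots<y_p} f(y_1,y_p)\,\prod_{j=1}^{p-1}\frac{\sin k\Delta_j}{k}\ \prod_{j=1}^{p}V(y_j)\,dy_j ,$$

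where $\Delta_j=y_{j+1}-y_j$. We also write $\ell=y_p-y_1$. The ordering supplies a factor $1/p!$, so the series converges for all complex $k$. Reading off the coefficients of $e^{\pm iky}$ for $y>d$, we get

$$F(k)\equiv2ikA_{\rm out}=\big\langle e^{-ik(y_1+y_p)}\big\rangle_k,\qquad 2ik\,(1-A_{\rm in})=\big\langle e^{ik\ell}\big\rangle_k . \tag{4}$$

Now use

$$\frac{\sin k\Delta}{k}=\int_{-\Delta/2}^{\Delta/2}e^{-2iks}\,ds .$$

Each term of $F$ is therefore the Fourier transform of a positive measure. That measure is centred at $(y_1+y_p)/2$ and has total extent $\sum_j\Delta_j=\ell$, so it lies in $[y_1,y_p]$. Summing the terms,

$$F(k)=\int_0^d e^{-2iks}\,d\mu(s),\qquad \mu\ge0 . \tag{5}$$

This positivity is obvious in the Born approximation, where $d\mu=V\,ds$. Equation (5) shows that it holds exactly.

Let $F_0=F(0)=\langle1\rangle_0>0$. Since $|T|^{-2}=1+|F|^2/4k^2$, the transmissivity at low frequency is $|T|\simeq2k/F_0$. We define the *opacity*, relative to a line at $k$, by

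$$Q=F_0/k .$$

Equation (5) gives $|F(k')|\le F_0$ for real $k'$, so $Q\ge2(k'/k)\,|R(k')/T(k')|$. A filter that is nearly opaque at any fixed frequency therefore has large $Q$.

### C. Thickness from the absorption lines

Put $U=\ln|F|$ on the plane $z=k+iq$. Then $\nabla^2U$ equals $2\pi$ times the counting measure of the zeros $z_j$ of $F$. From Eq. (5),

$$U(k+iq)\le U(iq)\le\ln F_0+2d\max(q,0). \tag{6}$$

We integrate $\nabla^2U$ against $f(k)\chi(q)$, where $f=(X-|k|)_+$ and $\chi=(1-|q|/Y)_+$, with $X,Y>0$. The singularities of $U$ are only logarithmic, so the derivatives can be moved onto these piecewise linear functions:

$$\begin{aligned}2\pi\sum_j f({\rm Re}\,z_j)\,\chi({\rm Im}\,z_j)={}&\int\chi(q)\,\big[U(X+iq)+U(-X+iq)-2U(iq)\big]\,dq\\&+\frac1Y\int f(k)\,\big[U(k+iY)+U(k-iY)-2U(k)\big]\,dk .\end{aligned}$$

By Eq. (6), the first integral is non-positive. Since $\int f\,dk=X^2$, the second term is at most $2dX^2+O(1/Y)$. The zeros occur in pairs $z_j,-\bar z_j$, and none lies on the imaginary axis. Letting $Y\to\infty$, we obtain

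$$\sum_{{\rm Re}\,z_j>0}(X-{\rm Re}\,z_j)_+\le\frac{dX^2}{2\pi}.$$

Keep any $K$ of these zeros, with real parts $k_1,\dots,k_K$, and choose $X=\pi K/d$. This gives our first result,

$$\boxed{\ d\ \ge\ \frac{\pi K^2}{2\,(k_1+\dots+k_K)}\ } \tag{7}$$

The lines need not be equally spaced or narrow. The zeros may also be complex, as they are for a line that absorbs only partially. For $K$ consecutive lines of Eq. (2), the bound is $\pi K/(k_1+k_K)$. In particular, the first $K$ lines require

$$d\ \ge\ \frac{K}{K+1}\,\frac{\pi}{\varpi}. \tag{8}$$

We next show that these constants cannot be improved. Fix distinct real $k_j>0$. Suppose that a non-zero positive measure $\mu_0$ on $[0,L]$ satisfies

$$\int e^{-2ik_js}\,d\mu_0(s)=0,\qquad j=1,\dots,K. \tag{9}$$

Convolve $\mu_0$ with the indicator function of $[0,b]$. The result $V_0$ is bounded, non-negative and supported in $[0,L+b]$. It also satisfies Eq. (9), and it exceeds a positive constant on some interval $J$.

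Take $V=\gamma(V_0+V_1)$, where $V_1$ is a real combination of the functions $\cos2k_jy$ and $\sin2k_jy$, restricted to $J$. By Eq. (4),

$$F(k_j)/\gamma=\int_JV_1\,e^{-2ik_jy}\,dy+O(\gamma),$$

and this is analytic in $\gamma$ and in the $2K$ coefficients. Its linear part is, up to signs, the Gram matrix of $2K$ independent functions, and is invertible. The implicit function theorem gives $V_1=O(\gamma)$ with all $F(k_j)=0$. For small $\gamma>0$, we have $V\ge0$.

Since $b$ is arbitrary, this construction and Eq. (5) solve the problem for any finite set of lines: *the infimum of the filter thickness equals the infimum of the lengths $L$ for which Eq. (9) has a positive solution.*

For consecutive lines, take $L=\pi K/(k_1+k_K)$ and $\phi=\pi\varpi/(k_1+k_K)$, so that $\phi<\pi/K$. The $q$-binomial theorem gives

$$\prod_{j=1}^K\big(w+e^{i(2j-K-1)\phi}\big)=\sum_{p=0}^Kc_p\,w^p,\qquad c_p=\prod_{j=1}^p\frac{\sin(K-j+1)\phi}{\sin j\phi}>0 .$$

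The roots of this polynomial are $w=e^{-2ik_jL/K}$. Masses $c_p$ at the points $pL/K$ therefore solve Eq. (9). Thus Eq. (7) is optimal for every set of consecutive lines, and Eq. (8) is optimal for every $K$.

### D. Thickness from the opacity

The filters just constructed are weak, whereas a quantized horizon should reflect strongly between its lines. We now show that in this case a single line forces $d$ up to $\pi/k$.

Choose units with $k=1$, and suppose that $\theta=kd<\pi$. Every $\sin\Delta_j$ is then positive, so $\langle\cdot\rangle_1$ preserves inequalities.

Let $H(\ell)=\ell/\sin\ell$. The function $\ln H=-\sum_{n\ge1}\ln(1-\ell^2/n^2\pi^2)$ is a power series with positive coefficients and no constant term. It is therefore convex and superadditive, which gives

$$\prod_j\Delta_j\ \le\ H\Big(\sum_j\Delta_j\Big)\prod_j\sin\Delta_j . \tag{10}$$

It also follows that $H''+H\ge0$. On an interval shorter than $\pi$, the maximum principle bounds $H$ by the sinusoid with the same end values:

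$$H(\ell)\le S(\ell)\equiv\cos\ell+\sigma\sin\ell\quad(0\le\ell\le\theta),\qquad \sigma=\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}. \tag{11}$$

Hence $Q=\langle1\rangle_0\le\langle S(\ell)\rangle_1$.

For $\pi/2<\theta<\pi$, we decompose $S(\ell)=\lambda_1\cos(\theta-\ell)+\lambda_2\sin(\ell-2\theta)$, where

$$\lambda_1=\frac{2\theta}{\sin\theta}-\frac1{\cos\theta}>0,\qquad \lambda_2=\frac{\theta}{\sin^2\theta}-\frac1{\sin\theta\cos\theta}>0 .$$

The decomposition is checked by comparing the two sides at $\ell=0$ and $\ell=\theta$.

Because $0\le y_1\le y_p\le\theta$, we have $|y_1+y_p-\theta|\le\theta-\ell$. Equation (4) then bounds both pieces:

$$\langle\cos(\theta-\ell)\rangle_1\le\langle\cos(y_1+y_p-\theta)\rangle_1={\rm Re}\,\big[e^{i\theta}F(1)\big]\le2|A_{\rm out}|,$$

$$\langle\sin(\ell-2\theta)\rangle_1=2\cos2\theta-2\,{\rm Re}\,\big[e^{-2i\theta}A_{\rm in}\big]\le2\cos2\theta+2|A_{\rm in}| .$$

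Combining them, with $R$ and $T$ evaluated at $k$,

$$Q\ \le\ 2\lambda_1\,\frac{|R|}{|T|}+2\lambda_2\Big(\cos2\theta+\frac1{|T|}\Big). \tag{12}$$

A thinner filter can always be padded with an empty layer. Equation (12) thus shows that, if $Q\to\infty$ while $|T(k)|$ stays above any positive constant, then $\liminf kd\ge\pi$.

For a perfect line, $R=0$ and $|T|=1$. Equation (12) becomes our second result: if $kd<\pi$, then

$$\boxed{\ Q\ \le\ 4\,kd\,\cot^2kd-4\cot kd\ } \tag{13}$$

The right side increases from zero to infinity on $\pi/2<kd<\pi$. By padding, no perfect line exists for $kd\le\pi/2$.

The bound is attained. For two delta-function walls of strength $g$ at $y=0$ and $y=d$, Eq. (4) gives

$$e^{ikd}F(k)=2g\cos kd+g^2\,\frac{\sin kd}{k}. \tag{14}$$

This vanishes when $g=-2k\cot kd$. Then $F_0=2g+g^2d$ gives equality in Eq. (13). *At every opacity, this double barrier has the least possible thickness among repulsive filters with a line at $k$.*

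For an explicit form, put $kd=\pi-\delta$. Since $\cot\delta\le1/\delta$, Eq. (13) gives $Q\le4\pi/\delta^2$.

We can also use the line width. Let $k+\Gamma/2$ be the first frequency above the line at which $|T|^2=1/2$. There $|F|\ge2k$. By Eq. (5), the derivative of $e^{ikd}F$ is bounded by $dF_0$, so $2k\le dF_0\Gamma/2$. For $kd<\pi$, this gives $Q\ge4k/(\pi\Gamma)$. Therefore every repulsive filter with a perfect line at $k$ obeys

$$d\ \ge\ \frac\pi k\Big(1-\frac{2}{\sqrt{\pi Q}}\Big),\qquad d\ \ge\ \frac\pi k\Big(1-\sqrt{\frac\Gamma k}\Big). \tag{15}$$

The limiting thickness $\pi/\varpi$ is realized by an ideal filter. In Eq. (14), take $\varpi d=\pi-\delta$ and $g=2\varpi\cot\delta$, and let $\delta\to0$. At each line,

$$|F(n\varpi)|=2g\,\Big|\cos n\delta-\frac{\cot\delta\,\sin n\delta}{n}\Big|=O(\delta),$$

whereas $|F|\to\infty$ at every other positive frequency. The optimal thickness of an ideal quantum filter is thus

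$$d_{\rm ideal}=\frac\pi\varpi=\frac{8\pi^2}{\alpha_{\rm eff}\,\kappa}. \tag{16}$$

Ref. [6] obtains $12\pi^2/(\alpha_{\rm eff}\kappa)$ for the double barrier. The difference arises from identifying the limiting barrier phase, written there as $r\pi$, with $n\pi$ for the $n$th line. In the notation of that paper, the phase equals $2\arctan(\mathcal K\tanh\beta l)$, which tends to $\pi$ for every line. The line spacing is therefore $\pi/d$, in agreement with Eq. (2.7) of Ref. [5]. The larger separation would give a spacing of $2\varpi/3$.

### E. Filters with attractive layers

The sign of $V$ cannot be dropped from Eq. (7). In the construction of Sec. II C, one could take $V_0$ to be a sign-changing function on an arbitrarily short interval, orthogonal to the $2K$ trigonometric functions. For narrow lines, however, a lower bound $V\ge-W$, with $W\ge0$, is enough.

Consider a perfect line at $k$, so that $|\psi(0)|=|\psi(d)|=1$. Let $\tau=\int_0^d|\psi|^2dy$, and let a dot denote $\partial_k$. Integrating $(\psi\dot\psi'-\psi'\dot\psi)'=-2k\psi^2$ across the filter gives

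$$\psi(d)\,e^{ikd}\,\dot F=i\psi(d)^2-i-2k\int_0^d\psi^2\,dy .$$

Hence $\tau\ge|\dot R|-1/k$. The slope $|\dot R|$ equals $2/\Gamma$ for a Lorentzian line, so narrow lines have large $\tau$.

Let $\mathcal D$ be the operator $-\partial_y^2+V+W$ on $[0,d]$, with Dirichlet conditions. Its $n$th eigenvalue is at least $(n\pi/d)^2$. Let $h$ solve $-h''+(V+W)h=0$ with the same end values as $\psi$. The maximum principle gives $|h|\le1$, and

$$h=\big[1-(k^2+W)\,\mathcal D^{-1}\big]\psi .$$

Suppose that $\sqrt{d/\tau}\le\eta<1$. By the spectral theorem, $\mathcal D$ has an eigenvalue between $(k^2+W)/(1+\eta)$ and $(k^2+W)/(1-\eta)$.

Now take lines $k_1<\dots<k_K$, with a common $\eta$ small enough that these intervals are disjoint. They contain $K$ distinct eigenvalues, and so

$$d\ \ge\ K\pi\,\sqrt{\frac{1-\eta}{k_K^2+W}} . \tag{17}$$

As the lines narrow at bounded $d$, we may take $\eta\to0$. For the lines of Eq. (2), the bound tends to $(\pi/\varpi)\,(1+W/K^2\varpi^2)^{-1/2}$. Attractive layers with $W\ll K^2\varpi^2$ therefore leave Eq. (16) essentially unchanged.

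## III. Black hole echoes

Echoes arise from repeated reflection between the filter and the potential barrier at the light ring, $x=x_{\rm LR}$. As in Ref. [6], the echo time is the round-trip time to the outer edge:

$$\Delta t_{\rm echo}=2(x_{\rm LR}-x_\epsilon)=\Delta t_A-2d,\qquad \Delta t_A=2(x_{\rm LR}-x_A). \tag{18}$$

Here $\Delta t_A$ is the echo time of a mirror placed at the absorption surface.

Consider a repulsive filter that absorbs the first $K$ lines perfectly, and let $Q$ and $\Gamma$ refer to the first line. Equations (8) and (15) give

$$d\ge\frac{\pi\xi}{\varpi},\qquad \xi=\max\left\{\frac K{K+1},\ 1-\frac2{\sqrt{\pi Q}},\ 1-\sqrt{\frac\Gamma\varpi}\right\}. \tag{19}$$

Thus $\xi\ge1/2$ always. It tends to one when the lines are numerous, when they are narrow, or when the filter is opaque.

### A. Placing the quantum filter

Near a non-extremal horizon, $x=(2\kappa)^{-1}\ln(r-r_+)+{\rm const}$, up to terms that vanish at $r_+$. The proper distance $\varrho$ from the horizon is proportional to $(r-r_+)^{1/2}$. To this accuracy, the two edges of the filter satisfy $\varrho_\epsilon/\varrho_A=e^{\kappa d}$, and hence

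$$\frac{\varrho_\epsilon}{\varrho_A}\ \ge\ \exp\left(\frac{8\pi^2\xi}{\alpha_{\rm eff}}\right). \tag{20}$$

The surface gravity has cancelled. For an ideal filter, the ratio is at least $e^\pi\approx23$ when $\alpha_{\rm eff}=8\pi$, and about $2\times10^{12}$ when $\alpha_{\rm eff}=4\ln2$. A filter of this kind therefore cannot fit between one and a few Planck lengths from the horizon.

Equation (20) covers both placements of Ref. [6]. In model-2 it pushes the outer edge outward, and in model-1 it pushes the absorption surface inward.

### B. The effective reflection surface

The outer edge might be only a faint tail of the potential, with the main reflection occurring much deeper. We now show that this cannot evade the bound for an opaque filter.

Let $u$ be the zero-frequency solution with $u=1$ for $y<0$. It is increasing and convex, and equals $F_0\,(y-y_s)$ for $y>d$, which defines $y_s$. Matching at $y=d$ gives

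$$R=-e^{-2iky_s}+O(k^2).$$

Long waves thus see a mirror at $y_s$, and their echo time is $\Delta t_A-2y_s$.

We first show that the field at a line cannot build up outside $y_s$. Let $\tilde u$ be the zero-frequency solution with $\tilde u=1$ for $y>d$. It is non-increasing, so $\tilde u\ge1$. With $v=u/F_0$, the Wronskian gives $(v/\tilde u)'=\tilde u^{-2}\le1$. Integrating inward from $y>d$, we find $v\ge(y-y_s)\tilde u$.

The function $Z=\tilde u+v'-(y-y_s)\tilde u'$ therefore satisfies

$$Z'=V\,\big[v-(y-y_s)\tilde u\big]\ge0,\qquad Z=2\quad(y>d).$$

Since $v'\ge0$, it follows that $\tilde u(y_s)\le2$.

At a perfect line, $\psi$ is a plane wave of unit modulus for $y>d$. Iterating the Volterra equation inward and using $|\sin k\Delta|/k\le\Delta$ gives $|\psi|\le\tilde u$. Hence $|\psi(y)|\le2$ for all $y\ge y_s$.

Set $k=1$ again, and choose any $\theta\in(0,\pi)$ with $\theta>y_s$. With the points restricted to $y_p<\theta$,

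$$u(\theta)=1+\langle\theta-y_p\rangle_0,\qquad \psi(\theta)=e^{-i\theta}+\big\langle\sin(\theta-y_p)\,e^{-iy_1}\big\rangle_1 .$$

Apply Eq. (10), including $\theta-y_p$ among the intervals, and then Eq. (11). Since $S(\theta-y_1)={\rm Re}\,[(1-i\sigma)e^{i(\theta-y_1)}]$, we obtain

$$u(\theta)\le{\rm Re}\,\big[(1-i\sigma)\,e^{i\theta}\psi(\theta)\big]\le2\sqrt{1+\sigma^2}\le\frac{2\pi}{\sin^2\theta}.$$

The last step holds because $(1+\sigma^2)\sin^4\theta$ has derivative $4\theta\sin^2\theta$ and equals $\pi^2$ at $\theta=\pi$.

Convexity gives $u(\theta)\ge Q\,(\theta-y_s)$. Therefore $y_s\ge\theta-2\pi/(Q\sin^2\theta)$, and this is trivially true for $\theta\le y_s$ as well. For $Q>4\pi$, choose $\theta=\pi-\arcsin\zeta$ with $\zeta=(4\pi/Q)^{1/3}$. Restoring $k=\varpi$,

$$\boxed{\ \varpi\,y_s\ \ge\ \pi-\arcsin\zeta-\frac{\zeta}{2}\ } \tag{21}$$

As $Q\to\infty$, the lower bound on $y_s$ tends to the thickness in Eq. (16). This limit is optimal, since $y_s<d$ and the double barrier has $d\to\pi/\varpi$. We do not claim that the rate $Q^{-1/3}$ is optimal.

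### C. The echo time

Equations (18) and (19) give the main result,

$$\boxed{\ \Delta t_{\rm echo}\ \le\ \Delta t_A-\frac{16\pi^2\,\xi}{\kappa\,\alpha\,[1+C(1+\nu)N^\nu]}\ } \tag{22}$$

For any other smooth spectrum, the denominator is $\kappa\alpha_{\rm eff}$. For a Kerr hole of dimensionless spin $\chi$, we have $\kappa^{-1}=2M[1+(1-\chi^2)^{-1/2}]$, so spin increases the minimum advance of the echo.

The coefficient is optimal in two senses. With $\xi=K/(K+1)$, it is approached by the filters of Sec. II C. With $\xi\to1$, it is approached by the ideal double barrier, which recovers model-2 of Ref. [6], with its coefficient corrected, as the extreme case. By Eq. (21), the low-frequency echo time obeys the same bound in the opaque limit.

To compare with observations, assume that the absorption surface lies at least one Planck length from the horizon. Then $\Delta t_A\le\Delta t_p$, where $\Delta t_p$ is the echo time of a mirror at that distance, the delay targeted in searches such as Ref. [15]. Equation (22) becomes

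$$\alpha\,[1+C(1+\nu)N^\nu]\ \ge\ \frac{16\pi^2\,\xi}{\kappa\,(\Delta t_p-\Delta t_{\rm echo})}. \tag{23}$$

This needs only one source. It does not depend on the shape of the filter or on which edge is held fixed, so it also applies to model-1. The assumption on $x_A$ is essential: without it, the filter can be translated inward at will.

For a Schwarzschild hole,

$$\Delta t_p=2M\,[1-2\ln2+4\ln(4M/l_p)].$$

At $M=60M_\odot$, this is about $742M$, or $0.22$ s. An ideal filter shortens it by at least $64\pi^2M/\alpha_{\rm eff}$:

| $\alpha_{\rm eff}$ | Minimum advance | Fraction of $\Delta t_p$ |
|---|---|---|
| $4\ln2$ | $228M$ (67 ms) | 31% |
| $4\ln3$ | $144M$ (42 ms) | 19% |
| $8\pi$ | $25M$ (7.4 ms) | 3.4% |

An echo time within 3% of $\Delta t_p$ would thus exclude every ideal repulsive filter with $\alpha_{\rm eff}\le8\pi$. Even without an observation, requiring such a filter to fit inside the light ring gives $\alpha_{\rm eff}\gtrsim0.85$.

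## IV. Conclusion

We have shown that the link between area quantization and the echo time does not depend on the double-barrier ansatz. A repulsive filter needs a minimum thickness to produce its absorption lines. Equation (7) bounds this thickness for arbitrary lines and is optimal for consecutive ones. Equation (13) gives the exact optimum for a line at fixed opacity.

In the opaque limit, the thickness is at least $8\pi^2/(\alpha_{\rm eff}\kappa)$, and the effective reflection surface lies at least this far from the absorption surface. The echo time is reduced by at least twice this amount. Given a Planck-length floor on the absorption surface, a single echo time constrains $(\alpha,C,\nu)$ for any placement of the filter.

These statements concern linear scattering by a stationary, frequency-independent potential, which is the framework of Refs. [5,6]. They do not cover a surface with its own internal oscillators. Nor do they settle whether the lines survive a merger [9] or whether a spinning quantized hole is stable [8]. It would be useful to find the analogue of Eq. (13) for several lines at once, and for filters that couple different multipoles.
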